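\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
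\DeclareMathOperator{\Var}{Var}

\title[A short proof of the upper bound on the volume exponent]{Brownian motion in a
Poissonian potential with long range correlation: a short proof of the upper bound on the
volume exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lacoin's upper bound on the volume exponent $\xi$ for Brownian motion
among soft traps whose radii have tail $r^{-\alpha}$, in the point-to-plane and point-to-point
models. A one-sided estimate, obtained from the inequalities of Jensen and Poincar\'e, replaces
the martingale analysis of the original proof. By sending the path around large traps we then
show that $\xi\le\max(3/4,1/(1+\alpha-d))$, whatever the strength of the traps. This determines
the point-to-plane exponent on an open set of parameters.

\medskip\noindent
\textsc{R\'esum\'e.} Nous donnons une preuve courte de la majoration, due \`a Lacoin, de
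l'exposant de volume du mouvement brownien parmi des pi\`eges mous de rayons non born\'es. La
borne obtenue est meilleure, et elle d\'etermine l'exposant du mod\`ele point \`a plan sur un
ouvert de param\`etres.
\end{abstract}

\maketitle

\section{Introduction}

Let a Brownian motion in $\R^d$ be killed at rate $\gl+V$, where $V$ is a random potential, and
condition it to reach a hyperplane or a unit ball at distance $L$. The volume exponent $\xi$
measures how far the path strays from the shortest segment to its target: the distance should be
of order $L^\xi$. For Poissonian traps of bounded size, Sznitman \cite{SAOP,S} proved
concentration of the free energy, and W\"uthrich deduced that $\xi\le3/4$ \cite{W1,W3}.
W\"uthrich also showed that $\xi\ge 3/5$ in the plane \cite{W2}.

\medskip

Lacoin studied traps with heavy-tailed radii. He showed in \cite{L1} that $\xi$ can then exceed
$3/4$, and in \cite{L2} he gave an explicit upper bound smaller than $1$. His proof, the only one
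we know of, cuts off the potential in each dyadic class of radii and applies Kesten's martingale
inequality \cite{K} class by class. This requires a two-sided perturbation lemma, a correlation
inequality, and large deviation bounds for the number of cubes visited by the path.

\medskip

None of these tools is needed here. A union bound over the places where the path could leave a
tube uses only the \emph{lower} tail of the free energy. The lower tail is governed by the cost
of \emph{adding} one trap, and Jensen's inequality bounds this cost by the mean time spent in the
trap. The Poincar\'e inequality then handles all radii in a single integral. The upper tail is
used for one pair of points only, and Markov's inequality suffices for it.

\medskip

This argument covers every case reached by the estimates of \cite{L2}. The theorem stated there
contains one further term, which those estimates do not seem to give (Remark \ref{rem:gap}). We
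obtain it, and more, from the fact that a path can go around a large trap instead of paying for
it. As a by-product, the exact value of $\xi$, found in \cite{L2} on a segment of parameters,
becomes known on an open set.

\section{Model and result}

Fix $d\ge2$, $\alpha>d$ and $\gamma,\gl>0$, and put $\beta:=\alpha-d$. Let $\go$ be a Poisson
process on $\R^d\times[1,\infty)$ with intensity $\dd z\,\nu(\mathrm dr)$, where
$\nu([r,\infty))=r^{-\alpha}$, and let $\bbP$ be its law. A point $(z,r)\in\go$ is a trap
occupying the closed ball $B(z,r)$. The potential is
\begin{equation}
V(x):=\sum_{(z,r)\in\go}r^{-\gamma}\ind_{\{|x-z|\le r\}}.
\end{equation}
Let $\bP_x$ be the law of Brownian motion $(B_t)$ started at $x$, and $T_A$ the hitting time of a
closed set $A$. The survival probability and the free energy are
\begin{equation}
Z(x,A):=\bE_x\Big[e^{-\int_0^{T_A}(\gl+V(B_t))\dd t}\,\ind_{\{T_A<\infty\}}\Big],
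\qquad F(x,A):=-\log Z(x,A).
\end{equation}
The path measure $\mu_{x,A}$ is $\bP_x$ weighted by the integrand above and normalized. When $A$
is the unit ball $B(y):=B(y,1)$ we write $Z(x,y)$, $F(x,y)$ and $\mu_{x,y}$. Let
$\cC^\xi(x,y)$ be the set of points within distance $|x-y|^\xi$ of the segment $[x,y]$.

\medskip

In the point-to-plane model the target is $\cH_L:=\{L\}\times\R^{d-1}$. We write
$\mu_L:=\mu_{0,\cH_L}$, and $\cA^\xi_L$ for the event that the path stays in
$\cC^\xi(0,L\be_1)$ up to time $T_{\cH_L}$. Let $\xi_1$ be the infimum of the $\xi$ for which
$\bbE[\mu_L(\cA^\xi_L)]\to1$, and $\xi_0\le\xi_1$ the supremum of those for which it tends to
$0$. Set
\begin{equation}
\chi_*:=\max\Big(\frac12,\frac{1-\max(\beta,\gamma)}{1+\beta}\Big),\qquad
\xi_*:=\frac{1+\chi_*}2 .
\end{equation}

\begin{theorem}\label{th:plane}
For every $\xi>\xi_*$ we have $\lim_{L\to\infty}\bbE[\mu_L(\cA_L^\xi)]=1$.
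\end{theorem}

Theorem 2.1 of \cite{L2} is the same statement with $\xi_*$ replaced by
\begin{equation}\label{eq:tilde}
\tilde\xi:=\max\Big(\frac34,\frac1{1+\beta},\min\Big(\frac1{1+\gamma},\frac{2+d}{2\alpha}\Big)\Big).
\end{equation}
It is contained in Theorem \ref{th:plane}, because $\xi_*\le\max(3/4,1/(1+\beta))\le\tilde\xi$.

By \cite[Theorem 2.1]{L1}, $\xi_0\ge1/(1+\beta)$ if $\gamma\le\beta$, and
$\xi_0\ge3/(3+\beta+2\gamma)$ if $\gamma\ge\beta$. (The tubes used there contain ours for any
smaller exponent and large $L$.) Comparison with $\xi_*$ gives the following corollary, whose
case $\gamma=\beta$ is in \cite{L2}.

\begin{cor}
Let $\beta\le1/3$. If $\gamma\le\beta$, then $\xi_0=\xi_1=1/(1+\beta)$. If $\beta+2\gamma=1$,
then $\xi_0=\xi_1=3/4$.
\end{cor}

For the point-to-point model, let $\cA_y^\xi$ be the event that the path stays in $\cC^\xi(0,y)$
up to time $T_{B(y)}$. The next statement contains \cite[Theorem 2.3]{L2}.

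\begin{theorem}\label{th:point}
For every $\xi>\xi_*$ we have $\lim_{|y|\to\infty}\bbE[\mu_{0,y}(\cA_y^\xi)]=1$.
\end{theorem}

\begin{rem}\label{rem:gap}
Put
\begin{equation}
\chi_0:=\max\Big(\frac12,\frac{1-\gamma}{1+\beta}\Big)<1.
\end{equation}
The last step of \cite{L2} (we refer to the arXiv version) needs $2\xi-1$ to exceed a fluctuation
exponent that is at least $\max(1/2,(1-\gamma)\min(\xi,d/\alpha))$. For $\xi>\tilde\xi$ this is
at least $\chi_0$, so that step applies only if $\xi>(1+\chi_0)/2$. This condition does not
follow from $\xi>\tilde\xi$. For $d=4$, $\alpha=9/2$ and $\gamma=1/10$, one has $\tilde\xi=3/4$
and $(1+\chi_0)/2=4/5$.
\end{rem}

\begin{rem}
For $d=1$ both theorems hold trivially. The path can leave the tube only through $-L^\xi$. Since
$Z(-L^\xi,A)\le Z(0,A)$ for a target $A$ to the right of $0$, it does so with probability at most
$e^{-\sqrt{2\gl}\,L^\xi}$.
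\end{rem}

Several ideas below are borrowed. The passage from fluctuations to confinement is that of Newman
and Piza \cite{NP}, W\"uthrich \cite{W1,W3} and Lacoin \cite{L2}. The doubling argument of Lemma
\ref{lem:linear} goes back to Hyers \cite{Hy}, and arguments of this kind are used for isotropic
passage times by Howard and Newman \cite{HN}. Moment bounds from the Poincar\'e inequality are
classical \cite{AS}. One-sided moment bounds appear in \cite{BBLM} and, for Poisson processes, in
\cite{GST}; see \cite{CC} for the use of add-one costs for directed polymers. Induction on scales
by resampling slabs was developed for isotropic first-passage percolation with short range
dependence by Basu, Sidoravicius and Sly \cite{BSS1,BSS2} and by Armstrong and Bou-Rabee
\cite{AB}. Lemma \ref{lem:clear} is a multiscale argument of the kind used for Boolean
percolation \cite{G}. The only results we quote in the proof of the two theorems are the
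inequalities of Poincar\'e and Burkholder.

\medskip

The proof is divided as follows.
\begin{itemize}
\item Section \ref{sec:conc} shows that the free energy fluctuates on a scale at most
$L^{\chi_0}$.
\item Section \ref{sec:vol} shows that fluctuations of order $L^\chi$ give both theorems for
$\xi>(1+\chi)/2$. At this point we have the theorems of \cite{L2} with the term $(2+d)/(2\alpha)$
omitted from \eqref{eq:tilde}, and we are done if $\gamma\ge\beta$.
\item Section \ref{sec:around} lowers $\chi_0$ to $\chi_*$ in the remaining case.
\end{itemize}

\section{Concentration inequalities}\label{sec:conc}

Throughout, $L$ is large and $\gep>0$ is arbitrarily small. The constants $c,C>0$ may depend on
the exponents that have been fixed, but not on $L$ or $\go$. An event is \emph{likely} if it
fails with probability $O(L^{-\delta})$ for some $\delta>0$, and \emph{overwhelming} if this is
so for every $\delta>0$. All bounds are uniform in the deterministic points involved, so we may
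intersect polynomially many overwhelming events. Let $\Lambda:=d^{-1/2}\mathbb Z^d$; every point
of $\R^d$ is within $1/2$ of $\Lambda$.

For closed sets $S$ and $A$, the strong Markov property gives
\begin{equation}\label{eq:markov}
Z(x,A)\,\mu_{x,A}(T_S\le T_A)\le Z(x,S)\sup_{S}Z(\cdot,A).
\end{equation}
We also need the following standard bounds (compare \cite[Chapter 5]{S}), which are proved in the
appendix.

\begin{lemma}\label{lem:basic}
Let $M:=1+\sup_{B(0,2L^2)}V$. Then $\|M\|_q\le C L^\gep$ for every fixed $q$, so that
$M\le L^\gep$ is overwhelming. For all $x,x',y\in B(0,L^2)$ and every closed set $A$,
\begin{gather}
|F(x,y)-F(x',y)|\le CM(1+|x-x'|),\qquad F(x,y)\le CM(1+|x-y|),\label{eq:harnack}\\
F(x,y)\le F(x,x')+F(x',y)+CM,\label{eq:triangle}\\
F(x,A)\ge c\dist(x,A)-C.\label{eq:killing}
\end{gather}
These four inequalities hold for any potential with values in $[0,M]$ on $B(0,2L^2)$ and
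nonnegative elsewhere.
\end{lemma}

Let $a(r)$ be a median of $F(0,r\be_1)$. By isotropy, it is a median of $F(x,y)$ whenever
$|x-y|=r$.

\begin{definition}\label{def:adm}
An exponent $\chi\in[1/2,1)$ is \emph{admissible} if, for every $\gep>0$,
\begin{equation}
\begin{aligned}
F(0,L\be_1)&\ge a(L)-L^{\chi+\gep}\quad\text{is overwhelming, and}\\
F(0,L\be_1)&\le a(L)+L^{\chi+\gep}\quad\text{is likely.}
\end{aligned}
\end{equation}
\end{definition}

It is enough to check this with any deterministic centering in place of $a(L)$, since such a
centering is then within $L^{\chi+\gep}$ of the median.

\begin{proposition}\label{prop:base}
The exponent $\chi_0$ is admissible.
\end{proposition}

Let $y:=L\be_1$, $T:=T_{B(y)}$ and $R:=L^{1/(1+\beta)}$. A bar indicates that only the traps of
radius at most $R$ are kept. Write $F=F(0,y)$ and $\bar F=\bar F(0,y)$, and let $m(U)$ be the
mean time spent in $U$ before $T$ under $\bar\mu_{0,y}$. If a function $W\ge0$ is added to the
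potential $\bar V$, then by Jensen's inequality $\bar F$ increases by
\begin{equation}\label{eq:jensen}
0\le-\log\bar\mu_{0,y}\Big[e^{-\int_0^TW(B_t)\dd t}\Big]\le\int W\dd m.
\end{equation}

\begin{lemma}\label{lem:occ}
We have $m(\R^d)\le CML$, and $m(B(z,r))\le CM^2r$ for all $z\in\R^d$ and $1\le r\le R$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:base}]
The traps of radius larger than $R$ are independent of $m$, and their mean potential at any point
is $CR^{-\beta-\gamma}$. Hence \eqref{eq:jensen} and Lemma \ref{lem:occ} give
\begin{equation}\label{eq:large}
F\ge\bar F,\qquad \bbE[F-\bar F]\le CL^{1+\gep}R^{-\beta-\gamma}=CL^\gep R^{1-\gamma}
\le CL^{\chi_0+\gep}.
\end{equation}
For a function $G$ of $\bar\go$, let $\nabla_{z,r}G$ be its increment when the trap $(z,r)$ is
added. The Poincar\'e inequality for Poisson processes \cite{Wu,LP} states that, if
$\bbE G^2<\infty$,
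\begin{equation}\label{eq:poincare}
\Var G\le\bbE\,\Gamma(G),\qquad\text{where }\
\Gamma(G):=\int_1^R\!\int_{\R^d}(\nabla_{z,r}G)^2\dd z\,\nu(\mathrm dr).
\end{equation}
By \eqref{eq:jensen}, $0\le\nabla_{z,r}\bar F\le r^{-\gamma}m(B(z,r))$. By Fubini's theorem,
$\int m(B(z,r))\dd z=Cr^dm(\R^d)$. So Lemma \ref{lem:occ} and the identity $L=R^{1+\beta}$ yield
\begin{equation}\label{eq:gamma}
\Gamma(\bar F)\le CM^3L\int_1^Rr^{-2\gamma-\beta}\dd r\le CM^3L^{2\chi_0}\log L .
\end{equation}
In particular $\Var\bar F\le CL^{2\chi_0+\gep}$. With \eqref{eq:large} this gives
$\bbE|F-\bbE\bar F|\le CL^{\chi_0+\gep}$, so $F\le\bbE\bar F+L^{\chi_0+2\gep}$ is likely.

For the lower tail take $G:=(\bbE\bar F-\bar F)_+$, which is bounded. Adding a trap decreases
$G$, by at most $\nabla_{z,r}\bar F$. Thus $\Gamma(G^k)\le k^2G^{2k-2}\Gamma(\bar F)$ for
$k\ge2$. By \eqref{eq:poincare} and H\"older's inequality,
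\[
\|G\|_{2k}^{2k}\le\|G\|_k^{2k}+k^2\|G\|_{2k}^{2k-2}\|\Gamma(\bar F)\|_k,
\qquad\text{and so}\qquad
\|G\|_{2k}^2\le\|G\|_k^2+k^2\|\Gamma(\bar F)\|_k .
\]
Starting from $\|G\|_2^2\le\Var\bar F$ and using \eqref{eq:gamma}, we get
$\|G\|_q\le CL^{\chi_0+\gep}$ for every fixed $q$. As $F\ge\bar F$, Markov's inequality shows
that $F\ge\bbE\bar F-L^{\chi_0+2\gep}$ is overwhelming.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:occ}]
Jensen's inequality gives $e^{\gl m(\R^d)}\le\bar\mu_{0,y}[e^{\gl T}]\le e^{\bar F}$, and
$\bar F\le CML$ by \eqref{eq:harnack}. This is the first bound.

Let $U:=B(z,r)$, and suppose first that $U\subset B(0,L^2)$. For $x\in U$, the Markov property at
time $t$ and \eqref{eq:harnack} give
\[
\bar\mu_{x,y}(t<T,\ B_t\in U)\le e^{-\gl t}\,\frac{\sup_U\bar Z(\cdot,y)}{\bar Z(x,y)}
\le e^{-\gl t+CMr}.
\]
The left side is also at most $1$, so its integral over $t$ is at most $CMr$. The strong Markov
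property at $T_U$ gives $m(U)\le CMr$.

Otherwise $\dist(0,U)\ge L^2/2$. Using $te^{-\gl t}\le Ce^{-\gl t/2}$, and \eqref{eq:killing} for
$V=0$ and killing rate $\gl/2$, we get
$m(U)\le Ce^{\bar F}\bE_0[e^{-\gl T_U/2}]\le Ce^{\bar F-cL^2}$. This is enough if
$\bar F\le cL^2$. If $\bar F>cL^2$, then $L\le CM$, and $m(U)\le CML\le CM^2$.
\end{proof}

\section{From fluctuations to the volume exponent}\label{sec:vol}

In this section $\chi$ is any admissible exponent.

\subsection{Linear growth of the free energy}

\begin{lemma}\label{lem:linear}
There is $\kappa>0$ such that $|a(r)-\kappa r|\le C(1+r)^{\chi+\gep}$ for all $r\ge0$. Moreover,
with overwhelming probability, for all $x\in B(0,3L)$ and all closed sets $A$ within distance
$3L$ of $x$,
\begin{equation}\label{eq:lower}
F(x,A)\ge\kappa\dist(x,A)-L^{\chi+\gep}.
\end{equation}
\end{lemma}

\begin{proof}
The two bounds of Definition \ref{def:adm}, with error $L^{\chi+\gep}$, hold for $F(x,y)$ and
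$a(|x-y|)$ uniformly over $|x-y|\le4L$. Indeed, for distances above $\sqrt L$ this is the
definition. For smaller ones, \eqref{eq:harnack} shows that both terms are at most
$L^{1/2+\gep}$, with overwhelming probability. So \eqref{eq:harnack} and \eqref{eq:triangle} pass
to the medians: for $r+s\le4L$,
\begin{equation}\label{eq:sub}
a(r+s)\le a(r)+a(s)+CL^{\chi+\gep},\qquad\text{and}\qquad
|a(r+s)-a(r)|\le CL^{\chi+\gep}\ \text{ if }s\le2.
\end{equation}

Let $|x|\le3L$ and $0\le r\le\min(3L,\dist(x,A)+1)$, and pick $\bar x\in\Lambda$ within $1/2$ of
$x$. A path from $x$ to $A$ meets the sphere of radius $(r-1)_+$ about $x$. It therefore meets
$B(z)$ for some $z\in\Lambda$ with $\big||z-\bar x|-r\big|\le2$. Summing over these $z$ gives
$Z(x,A)\le e^{CM}\sum_zZ(\bar x,z)$. We take a union bound over the lattice pairs $(\bar x,z)$
and use \eqref{eq:sub}. With overwhelming probability, for all such $x$, $A$ and $r$,
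\begin{equation}\label{eq:lowera}
F(x,A)\ge a(r)-CL^{\chi+\gep}.
\end{equation}

Now let $s\ge1$ and $r+s\le L$. Apply \eqref{eq:markov} with $S=\partial B(0,r)$, and then
\eqref{eq:lowera} twice. This gives $F(0,(r+s)\be_1)\ge a(r)+a(s)-CL^{\chi+\gep}$ with
overwhelming probability, and the same bound follows for $a(r+s)$. Together with \eqref{eq:sub}
and the local boundedness of $a$, we obtain
\[
|a(r+s)-a(r)-a(s)|\le C(1+r+s)^{\chi+\gep}\qquad\text{for all }r,s\ge0.
\]
Take $\chi+\gep<1$. Then the increments of the sequence $2^{-k}a(2^kr)$ are bounded by a
geometric series with sum $C(1+r)^{\chi+\gep}$. Its limit is an additive nonnegative function of
$r$, and hence equals $\kappa r$. By \eqref{eq:killing}, $\kappa>0$. Finally \eqref{eq:lowera}
gives \eqref{eq:lower}, since $\gep$ is arbitrary.
\end{proof}

\subsection{Confinement in a tube}

\begin{proposition}\label{prop:tube}
Let $(1+\chi)/2<\xi<1$, and let $A$ be $\cH_L$ or $B(L\be_1)$. With overwhelming probability,
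\begin{equation}\label{eq:tube}
\log\mu_{0,A}\big(\text{the path leaves $\cC^\xi(0,L\be_1)$ before $T_A$}\big)
\le F(0,A)-\kappa L-cL^{2\xi-1}.
\end{equation}
Consequently the conclusions of Theorems \ref{th:plane} and \ref{th:point} hold for all
$\xi>(1+\chi)/2$.
\end{proposition}

\begin{proof}
Let $S$ be the boundary of the tube. Every $z\in S$ satisfies
\begin{equation}\label{eq:geom}
|z|+\dist(z,\cH_L)\ge\sqrt{L^2+L^{2\xi}}\ge L+\tfrac13L^{2\xi-1}.
\end{equation}
Indeed, if $z_1<0$ the left side is at least $L^\xi+L$. Otherwise it is at least
$\sqrt{t^2+L^{2\xi}}+L-t$ with $t=\min(z_1,L)$, and this decreases in $t$. Note also that
$\dist(z,A)\ge\dist(z,\cH_L)-1$.

Cover $S$ by polynomially many unit balls centered on $S$. Apply \eqref{eq:markov} to each ball,
and bound both factors on its right side by \eqref{eq:lower}. By \eqref{eq:geom}, the left side
of \eqref{eq:tube} is at most
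\[
F(0,A)-\kappa\big(L+\tfrac13L^{2\xi-1}\big)+2L^{\chi+\gep}+C\log L .
\]
This proves \eqref{eq:tube} if we take $\chi+\gep<2\xi-1$.

Since $F(0,\cH_L)\le F(0,(L+1)\be_1)$, Definition \ref{def:adm} and Lemma \ref{lem:linear} show
that $F(0,A)\le\kappa L+L^{\chi+\gep}$ is likely for both targets. The probability of leaving the
tube therefore tends to $0$ in $\bbP$-probability, and hence in mean. Isotropy gives the result
for a general endpoint $y$, and monotonicity gives it for $\xi\ge1$.
\end{proof}

\section{Going around large traps}\label{sec:around}

\begin{proposition}\label{prop:improve}
If $\chi$ is admissible and $\chi>\max\big(\frac12,\frac{1-\beta}{1+\beta}\big)$, then some
smaller exponent is admissible.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:plane} and \ref{th:point}]
Because of the $\gep$ in Definition \ref{def:adm}, the infimum of the admissible exponents is
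admissible. By Propositions \ref{prop:base} and \ref{prop:improve} it is at most $\chi_*$. Apply
Proposition \ref{prop:tube}.
\end{proof}

To prove Proposition \ref{prop:improve} we cut space into $K$ slabs of width $\ell=L/K$. We show
that resampling one slab changes the free energy by at most about $\ell^\chi$. The total
fluctuation is then at most about $\sqrt K\,\ell^\chi$, which is much less than $L^\chi$.

\subsection{Clear sites}

Let $\zeta:=(1+\chi)/2\in(3/4,1)$. Writing $x=(x_1,x^\perp)$, we use the metric
\[
\rho(x,z):=\max\big(|x_1-z_1|^\zeta,\ |x^\perp-z^\perp|\big)\le\max(1,|x-z|).
\]
A $\rho$-ball of radius $r$ has volume $Cr^D$, where $D:=d-1+1/\zeta$. The hypothesis
$\chi>(1-\beta)/(1+\beta)$ says exactly that $D<\alpha$. Fix
$0<\eta<\min\big(\frac1{20},\frac{1-\zeta}2,\frac{\alpha-D}{28D}\big)$ and set
\[
K:=\lceil L^\eta\rceil,\qquad \ell:=L/K,\qquad w:=L^{\zeta+\eta}=o(\ell),\qquad y:=L\be_1 .
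\]
Let $\cT$ and $\cT^+$ be the sets of points within distance $w$ and $3w$ of $[0,y]$. The
\emph{sites} are $y$ and the points of $\Lambda$ within distance $1$ of $\cT$. A site $x$ is
\emph{clear} if there is no trap $(z,r)$ with
\begin{equation}\label{eq:clear}
r\ge L^{1/4}\qquad\text{and}\qquad\rho(x,z)\le K^2r .
\end{equation}
Let $Z^\xi(x,x')$ be the contribution to $Z(x,x')$ of the paths that stay in $\cC^\xi(x,x')$.

\begin{lemma}\label{lem:detour}
With overwhelming probability, any two clear sites $x,x'$ at distance $n\ge\ell$ satisfy
\begin{equation}
|F(x,x')-\kappa n|\le n^{\chi+\gep}\qquad\text{and}\qquad
Z^{\zeta+\eta}(x,x')\ge\tfrac12Z(x,x').
\end{equation}
\end{lemma}

Let $\go^\circ$ be obtained from $\go$ by deleting the traps with $r\ge L^{1/4}$ and
$\min(\rho(0,z),\rho(y,z))\le K^7r$. In $\go^\circ$ the sites $0$ and $y$ are clear. The mean
number of deleted traps is at most $CK^{7D}L^{-(\alpha-D)/4}$, so $\go^\circ=\go$ is likely. The
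law of $\go^\circ$ is that of $\go$ conditioned on this event, so Lemma \ref{lem:detour} also
holds for $\go^\circ$. Let $\go^*$ be the union of $\go^\circ$ and an independent copy of it.

\begin{lemma}\label{lem:clear}
The traps of $\go^*$ that meet $\cT^+$ have radius at most $\ell^\zeta$. With overwhelming
probability, every continuous curve in $\cT$ whose first coordinate varies by $\ell$ meets $B(x)$
for some site $x$ that is clear in $\go^*$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
For $1\le j\le K$ let $S_j:=\{(j-1)\ell\le z_1<j\ell\}$, with $S_1$ and $S_K$ extended to
half-spaces. Fix $j$. Let $\go'$ be $\go^\circ$ with the traps centered in $S_j$ replaced by
those of the independent copy. We write $F^\circ$ and $F'$ for the two free energies, and compute
$M$ in $\go^*$. We claim that, with overwhelming probability,
\begin{equation}\label{eq:resample}
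|F'(0,y)-F^\circ(0,y)|\le C\ell^{\chi+\gep}.
\end{equation}

By Lemma \ref{lem:detour}, the paths that stay in $\cT$ carry at least half of $Z^\circ(0,y)$. By
Lemma \ref{lem:clear}, each of them visits $B(x)$ and later $B(x')$, where $x$ and $x'$ are sites
within distance $1$ of $S_{j-3}$ and $S_{j+3}$ that are clear in both environments. If $j\le5$ we
take $x=0$ instead, and if $j\ge K-4$ we take $x'=y$. In all cases $\ell\le|x-x'|\le9\ell$. We
sum over the pairs $(x,x')$, using \eqref{eq:markov} twice and \eqref{eq:harnack}. For one of the
pairs this gives the first line below, and the second line is \eqref{eq:triangle}:
\begin{align*}
F^\circ(0,y)&\ge F^\circ(0,x)+F^\circ(x,x')+F^\circ(x',y)-C(M+\log L),\\
F'(0,y)&\le F'(0,x)+F'(x,x')+F'(x',y)+CM .
\end{align*}
By Lemma \ref{lem:detour} the two middle terms differ by at most $C\ell^{\chi+\gep}$. If
$x\ne0$, then $|x|\ge\ell$, and $\cC^{\zeta+\eta}(0,x)$ lies in $\cT^+$ at distance more than
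$\ell$ from $S_j$. The two potentials agree there by Lemma \ref{lem:clear}, so Lemma
\ref{lem:detour} gives $F'(0,x)\le F^\circ(0,x)+\log2$. In the same way
$F'(x',y)\le F^\circ(x',y)+\log2$. Hence $F'(0,y)\le F^\circ(0,y)+C\ell^{\chi+\gep}$. Exchanging
the two environments proves \eqref{eq:resample}.

Both free energies are at most $CML$, so \eqref{eq:resample} also holds in $L^q(\bbP)$ for every
fixed $q\ge2$. Reveal the slabs one by one, and let $\Delta_1,\dots,\Delta_K$ be the resulting
martingale increments of $F^\circ(0,y)$. Each $\Delta_j$ is a conditional expectation of
$F^\circ(0,y)-F'(0,y)$, so $\|\Delta_j\|_q\le C\ell^{\chi+\gep}$. Burkholder's inequality
\cite{Bu}, in the form $\|\sum_j\Delta_j\|_q^2\le C_q\sum_j\|\Delta_j\|_q^2$, gives
\[
\big\|F^\circ(0,y)-\bbE F^\circ(0,y)\big\|_q\le C\sqrt K\,\ell^{\chi+\gep}\le CL^{\chi'+\gep},
\qquad\chi':=\chi-\eta\big(\chi-\tfrac12\big)<\chi .
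\]
Now $F(0,y)\ge F^\circ(0,y)$ always holds, and equality is likely. So $\chi'$ is admissible.
\end{proof}

\subsection{Proof of Lemma \ref{lem:detour}}

It is enough to treat one fixed pair of sites. The lower bound on $F(x,x')$ holds by
admissibility and Lemma \ref{lem:linear}. The bound on $Z^{\zeta+\eta}$ follows from the upper
bound on $F(x,x')$ and \eqref{eq:tube} at scale $n$, if $\gep<2\eta$. It remains to prove that
upper bound, and we may replace $\gep$ by $5\gep$ in it. We do this by trying about $\log L$
routes from $x$ to $x'$, which are independent when both ends are clear.

Let $\mathbf u:=(x'-x)/n$, and let $\mathbf v$ be a unit vector orthogonal to $\mathbf u$. The
\emph{nodes} are the numbers $2^{-k}n$ and $n-2^{-k}n$ with $k\ge1$ and $2^{-k}n\ge\sqrt n$. Let
$h(t)$ equal $\min(t,n-t)^\zeta$ at the nodes and be affine between consecutive nodes. For
integers $1\le i\le\log L$, route $i$ is the polygonal line
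\[
g_i(t):=x+t\,\mathbf u+i\,n^{2\gep}h(t)\,\mathbf v ,
\]
with $t$ running from the first node to the last. It has $O(\log L)$ segments. Between two
consecutive nodes at distance $s\ge\sqrt n$, we have $s^\zeta\le h\le2s^\zeta$ and
$|h'|\le s^{\zeta-1}$. So, for small $\gep$, the routes have slope at most $1$. Since
$2\zeta-1=\chi$, the corresponding segment has length between $s$ and
$s+n^{\chi+4\gep}(\log L)^2$.

Call a route \emph{open} if each of its segments $[p,p']$ satisfies
\[
-\log Z^{\zeta+\gep}(p,p')\le\kappa|p-p'|+n^{\chi+\gep}.
\]
Apply admissibility, Lemma \ref{lem:linear} and \eqref{eq:tube} at the scale
$|p-p'|\ge L^{1/4}$. They show that each route is open with probability at least $1-L^{-\delta}$,
for some $\delta>0$. The ends of a route are within $C\sqrt n$ of $x$ and $x'$. So if some route
is open, \eqref{eq:harnack} and \eqref{eq:triangle} give
\begin{equation}\label{eq:open}
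F(x,x')\le\kappa n+Cn^{\chi+4\gep}(\log L)^3+CM\sqrt n .
\end{equation}

Whether a route is open depends only on the traps that meet its tubes
$\cC^{\zeta+\gep}(p,p')$. Suppose that a trap $(z,r)$ meets tubes of two routes $i\ne i'$. Then,
for some $t$ and $t'$,
\[
|z-g_i(t)|\le r+Cn^\gep h(t),\qquad |z-g_{i'}(t')|\le r+Cn^\gep h(t').
\]
By symmetry we may assume that $h(t')\le h(t)$ and $t\le n/2$. As the slopes are at most $1$,
\[
|g_i(t)-g_{i'}(t')|\ge\tfrac12|g_i(t)-g_{i'}(t)|\ge\tfrac12n^{2\gep}h(t).
\]
It follows that $r\ge\frac15n^{2\gep}h(t)\ge t^\zeta\ge L^{1/4}$, and then that
$|z-x-t\mathbf u|\le Cr\log L$. Because $x$ and $x'$ are sites,
\[
t\,|\mathbf u^\perp|\le 3w\,t/n\le3w\,(t/\ell)^\zeta\le3K^{1+\zeta}t^\zeta .
\]
Hence $\rho(x,z)\le3K^{1+\zeta}r+Cr\log L\le K^2r$, and the trap satisfies \eqref{eq:clear}.

Conditioning on $x$ and $x'$ being clear amounts to deleting the traps that satisfy
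\eqref{eq:clear} for $x$ or for $x'$. After this deletion, different routes depend on disjoint
parts of a Poisson process, so they are open independently. Deleting traps cannot close a route.
Therefore the probability that both sites are clear and no route is open is at most
$L^{-\delta\lfloor\log L\rfloor}$. With \eqref{eq:open}, this proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:clear}}

The \emph{shadow} of a trap $(z,r)$ with $r\ge L^{1/4}$ is the $\rho$-ball of center $z$ and
radius $2K^2r$. It is enough to find a point of the curve that lies in no shadow, since the
nearest point of $\Lambda$ is then a clear site.

Put $r_k:=L^{1/4}K^k$, and let $k_0\ge0$ be the largest $k$ with $K^4r_k\le\ell^\zeta$. Then
$wK^{-6}\le r_{k_0+1}\le\ell^\zeta$. A trap with $r\ge r_{k_0+1}$ whose shadow meets $\cT^+$ has
$\rho(0,z)\le3w+2K^2r\le K^7r$, so it has been deleted. This proves the first assertion, and
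leaves only the radii in $[r_k,r_{k+1})$ for $0\le k\le k_0$.

The number of traps with $r\ge r_k$ centered within $\rho$-distance $3K^4r_k$ of a given site is
Poisson, with mean at most $CK^{4D}r_k^{D-\alpha}\le1$. With overwhelming probability it is at
most $\log L$ for all sites and all $0\le k\le k_0$. We work on this event.

Suppose that a piece of the curve starts at $p$ and reaches $\rho$-distance $K^4r_k$ from $p$,
and stop it at that moment. The shadows of the traps with $r\in[r_k,r_{k+1})$ have radius at most
$2K^3r_k$, so at most $\log L$ of them meet this piece. The function $\rho(p,\cdot)$ maps each of
them into an interval of length $4K^3r_k$. Since $K/\log L\to\infty$, some closed subinterval of
$[0,K^4r_k]$ of length $K^3r_k=K^4r_{k-1}$ misses all these intervals. The piece contains a
smaller piece along which $\rho(p,\cdot)$ stays in this subinterval and crosses it. The smaller
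piece avoids all shadows of traps with $r\in[r_k,r_{k+1})$, and its ends are at $\rho$-distance
at least $K^4r_{k-1}$.

The original curve contains two points at $\rho$-distance at least $\ell^\zeta\ge K^4r_{k_0}$. We
can therefore apply this step for $k=k_0,\dots,0$ in turn, and the last piece meets no shadow.
\qed

\appendix

\section{Elementary estimates}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Each trap contributes at most $1$ to $V$. Since $\alpha>d$, the number of traps meeting a unit
ball is Poisson with finite mean. Covering $B(0,2L^2)$ by unit balls gives
$\bbE M^q\le C_qL^{2d}$ for every $q$. The bound on $\|M\|_q$ follows by comparison with a higher
moment.

Let $u:=Z(\cdot,y)$. We show that $u(x')\le e^{CM}u(x)$ when $|x|\le L^2+1$ and $|x-x'|\le1$. If
$|x-y|\le3$, then with probability bounded below the path from $x$ hits $B(y)$ before time $1$
without leaving $B(x,5)$. So $u(x)\ge ce^{-\gl-M}$, while $u(x')\le1$. If $|x-y|>3$, let $\sigma$
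be the exit time from $B(x,2)$, and let $\bar u$ be the average of $u$ over $\partial B(x,2)$.
The Poisson kernel at $x'$ is bounded. Under $\bP_x$, rotation invariance shows that $B_\sigma$
is uniform and independent of $\sigma$. Hence
\[
u(x')\le\bE_{x'}[u(B_\sigma)]\le C\bar u,\qquad u(x)\ge e^{-\gl-M}\,\bP_x(\sigma\le1)\,\bar u .
\]
This proves the one-step bound. Iterating it along a segment gives the first part of
\eqref{eq:harnack}, and the second part is the case $x'=y$.

The strong Markov property gives $Z(x,y)\ge Z(x,x')\inf_{B(x')}u$, and \eqref{eq:triangle}
follows from the one-step bound. Finally, to reach $A$, some coordinate of the path must move by
$\dist(x,A)/\sqrt d$. Thus $Z(x,A)\le2d\exp\big(-\sqrt{2\gl/d}\,\dist(x,A)\big)$, which is
\eqref{eq:killing}.
\end{proof}

\end{document}
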